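\documentclass[a4paper, 10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Delta}
\newcommand{\dt}{\partial_t}
\newcommand{\va}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Backward Uniqueness for the Heat Equation in Two-Dimensional Conical Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of R\"uland's theorem that the heat equation with bounded lower order terms has the backward uniqueness property in planar cones with opening angle at least $95^{\circ}$. The Carleman weight comes from an ordinary differential equation which is solved by one quadrature, so that no numerical verification is required. Neither a decay lemma nor a unique continuation theorem is used. The argument covers all angles above an explicit value $\theta_*\approx 94.81^{\circ}$.
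\end{abstract}

\tableofcontents

\section{Introduction}

Consider a bounded solution of
\begin{align*}
(\dt-\D)u = Vu+W\cdot\nabla u \ \mbox{ in } (0,1)\times\Om,\qquad u(1,\cdot)=0 \ \mbox{ in } \Om,
\end{align*}
with bounded coefficients $V,W$ and with no condition on $\partial\Om$. The domain $\Om$ has the \emph{backward uniqueness property} if every such solution is trivial. In the language of control theory, no boundary control can bring a nonzero state to rest.

\emph{Bounded} domains do not have this property, since there the heat equation is null-controllable, cf.\ \cite{LR}. Among \emph{unbounded} domains, it holds for exteriors of balls and for half-spaces by the work of Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS1}, \cite{ESS2}. For cones the answer depends on the opening angle $\theta$:
\begin{itemize}
\item For $\theta<90^{\circ}$ it fails, by an example of Escauriaza presented in \cite{LiSv}.
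\item It holds for $\theta>2\arccos(1/\sqrt3)\approx 109.5^{\circ}$ by Li and \v{S}ver\'ak \cite{LiSv}, for $\theta>99^{\circ}$ by Wu and Wang \cite{WW}, and, in the plane, for $\theta\geq 95^{\circ}$ by R\"uland \cite{R}.
\end{itemize}

The last of these results is the strongest one known to us in the plane. Its proof has three ingredients: a Carleman estimate whose weight is found and checked numerically, a Gaussian decay lemma which rests on a second Carleman estimate, and unique continuation across spatial boundaries. The purpose of this note is to prove the result from a single Carleman estimate, with a weight that can be checked by hand.

\subsection{Main Results}

We use polar coordinates $(r,\va)$ in $\R^2$ and write
\begin{align*}
\Om_{\theta}=\{r>0,\ |\va|<\theta/2\},\qquad
\theta_*=\pi-2\sqrt2\int_0^1\frac{1+s^2}{2+s^2+s^4}\,ds .
\end{align*}
In Section \ref{sec:angle} we show that $\theta_*<95^{\circ}$. The approximate value $94.81^{\circ}$ is given for orientation only.

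\begin{prop}[Carleman Estimate]
\label{prop:Carl}
Let $\theta>\theta_*$. There are $\omega\in(0,\theta/2)$, $\alpha\in(1,2)$ and a function $\phi=r^{\alpha}f(\va)$, where $f\in C^\infty([-\omega,\omega])$ is positive in $(-\omega,\omega)$ and zero at $\pm\omega$, with the following property. Given $\ell>0$ and $K\geq1$, set
\begin{align*}
D_\ell=\{x\in\Om_{2\omega}:\ \phi(x)>\ell\},\qquad
\Phi(t,x)=\tau t\,(\phi(x)-\ell)-(K+\sqrt t\,)|x|^2 .
\end{align*}
Then there is $T\in(0,1]$ such that for all $\tau\geq0$ and all $w\in C_0^\infty((0,T)\times D_\ell)$
\begin{align}
\label{eq:Carl}
K\left(\|e^{\Phi}w\|_{L^2}^2+\|e^{\Phi}\nabla w\|_{L^2}^2\right)\leq\|e^{\Phi}(\dt-\D)w\|_{L^2}^2 .
\end{align}
\end{prop}

We state the uniqueness result with time reversed, as in \cite{R}. Solutions are understood to be continuous on $[0,1]\times\Om_\theta$, with $\dt u,\nabla u,\nabla^2u\in L^2_{loc}((0,1)\times\Om_\theta)$.

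\begin{prop}[Backward Uniqueness]
\label{prop:BU}
Let $\theta_*<\theta<2\pi$; in particular, every angle $\theta\geq95^{\circ}$ is admissible. Suppose that $u:[0,1]\times\Om_\theta\to\R$ satisfies
\begin{equation}
\label{eq:heat}
\begin{split}
|(\dt+\D)u|&\leq C(|u|+|\nabla u|) \mbox{ in } (0,1)\times\Om_\theta,\\
u(0,x)&=0 \mbox{ in } \Om_\theta,\\
|u|&\leq Me^{M|x|^2} \mbox{ in } [0,1]\times\Om_\theta.
\end{split}
\end{equation}
Then $u\equiv0$.
\end{prop}

For bounded $u$ and $\theta\geq 95^{\circ}$ this is the main theorem of \cite{R} (Proposition 1.2 there).

\begin{rmk}
Several ideas are taken from earlier work. The ansatz $r^\alpha f(\va)$ and the pseudoconvexity conditions in Lemma \ref{lem:weight} come from \cite{LiSv}, \cite{R} and \cite{WW}. The multiplier $F$ in Section \ref{sec:Carl} is that of Li and \v{S}ver\'ak. Weights which are affine in time up to a quadratic term, and cut-offs along level sets of the weight, go back to \cite{ESS1}, \cite{ESS2}. Wu and Wang \cite{WW} observed that a Gaussian factor in the weight makes the decay lemma unnecessary and allows for Gaussian growth of $u$.

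Our contribution consists of two simplifications. First, we prescribe the lowest eigenvalue of the Hessian of the weight as a function of its gradient. Pseudoconvexity then becomes a one-line identity. Second, we use the weight $\Phi$ above, which vanishes on $\partial D_\ell$ apart from its Gaussian part. All of its error terms are absorbed at once by taking $T$ small, and the resulting estimate gives $u=0$ on all of $D_\ell$.
\end{rmk}

\begin{rmk}
The value $\theta_*$ agrees with the barrier of about $94.8^{\circ}$ which was found numerically in \cite[Section 2.4]{R}. We make no claim about angles in $[\pi/2,\theta_*]$.
\end{rmk}

The note is arranged as follows. Section \ref{sec:weight} constructs the weight and computes the angle, Section \ref{sec:Carl} proves Proposition \ref{prop:Carl}, and Section \ref{sec:BU} deduces Proposition \ref{prop:BU}.

\section{Construction of a Pseudoconvex Weight Function}
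\label{sec:weight}

\subsection{The Conditions on the Weight}

The following lemma contains everything we need to know about $\phi$.

\begin{lem}
\label{lem:weight}
Let $\theta>\theta_*$. There are $\omega\in(0,\theta/2)$, $\alpha\in(1,2)$, $c>0$ and $f,g\in C^\infty([-\omega,\omega])$, with $g>0$, $f>0$ in $(-\omega,\omega)$ and $f(\pm\omega)=0$, such that $\phi=r^\alpha f(\va)$ and $\lambda=r^{\alpha-2}g(\va)$ satisfy in $\Om_{2\omega}$
\begin{align}
\nabla^2\phi+\lambda I&\geq0,\label{eq:a}\\
\nabla\phi\cdot\nabla^2\phi\nabla\phi-\lambda|\nabla\phi|^2&\geq0,\label{eq:b}\\
|\nabla\phi|^2-\lambda\phi&\geq c\,r^{2\alpha-2}.\label{eq:c}
\end{align}
\end{lem}

Together, (\ref{eq:a}) and (\ref{eq:b}) express the pseudoconvexity condition of \cite{R}, while (\ref{eq:c}) will take care of the time derivatives of $\Phi$. We first treat the limiting exponent $\alpha=2$ and then perturb.

\subsection{An Ordinary Differential Equation for the Weight}
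\label{sec:ode}

Let $\phi=r^2f(\va)$, and abbreviate $p=2f$, $q=f'$, $N=p^2+q^2$. On the unit circle, in the orthonormal polar frame,
\begin{align*}
\nabla\phi=\begin{pmatrix}p\\ q\end{pmatrix},\qquad
\nabla^2\phi=\begin{pmatrix}p&q\\ q&p+f''\end{pmatrix}.
\end{align*}
We choose $f''$ so that $\nabla^2\phi+gI$ has rank one. More precisely, for $\kappa\in(0,1]$ we set
\begin{align*}
g=\frac{\kappa N}{\sqrt{p^2+2q^2}},\qquad z=p+g,
\end{align*}
and solve
\begin{align}
\label{eq:ode}
f''=\frac{q^2}{z}-z,\qquad f(0)=1,\quad f'(0)=0 .
\end{align}
The right hand side is smooth and homogeneous of degree one in $(p,q)$ near $\{p\geq0\}\setminus\{0\}$. Thus $|N'|\lesssim N$ as long as $f\geq0$, so that $N$ can neither blow up nor vanish on a bounded interval. The solution is therefore smooth, with $N,g,z>0$, up to and including its first positive zero. By uniqueness it is even.

On this range, (\ref{eq:ode}) gives
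\begin{align}
\label{eq:a2}
\nabla^2\phi+gI=\frac1z\begin{pmatrix}z\\ q\end{pmatrix}\otimes\begin{pmatrix}z\\ q\end{pmatrix}\geq0 .
\end{align}
Since $pz+q^2=N+pg$, it follows that
\begin{equation}
\label{eq:b2}
\begin{split}
\nabla\phi\cdot\nabla^2\phi\nabla\phi-g|\nabla\phi|^2
&=\frac{(N+pg)^2}{z}-2gN\\
&=\frac{N^2-g^2(p^2+2q^2)}{z}=\frac{(1-\kappa^2)N^2}{z}.
\end{split}
\end{equation}
This identity is the reason for our choice of $g$. Finally, $gp\leq N$, and hence
\begin{align}
\label{eq:c2}
|\nabla\phi|^2-g\phi=N-\tfrac12gp\geq\tfrac12N>0 .
\end{align}

\subsection{The Exact Evaluation of the Opening Angle}
\label{sec:angle}

While $f>0$, the quotient $y=-q/p$ satisfies $y(0)=0$ and
\begin{align*}
y'=2y^2+Z-\frac{y^2}{Z},\qquad\mbox{where } Z=\frac zp=1+\frac{\kappa(1+y^2)}{\sqrt{1+2y^2}} .
\end{align*}
As $Z\geq1$, we have $y'\geq1+y^2$. So $f$ has a first positive zero $\omega_\kappa\leq\pi/2$, and $y$ increases to $+\infty$ there because $N>0$. Consequently
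\begin{align*}
\omega_\kappa=\int_0^\infty\frac{dy}{2y^2+Z-y^2/Z},
\end{align*}
which is continuous in $\kappa\in(0,1]$ by dominated convergence.

For $\kappa=1$ we substitute $y=\sqrt2\,s/(1-s^2)$, $0\leq s<1$. Then
\begin{gather*}
1+y^2=\frac{1+s^4}{(1-s^2)^2},\qquad \sqrt{1+2y^2}=\frac{1+s^2}{1-s^2},\qquad Z=\frac{2}{1-s^4},\\
dy=\frac{\sqrt2\,(1+s^2)}{(1-s^2)^2}\,ds,\qquad
2y^2+Z-\frac{y^2}{Z}=\frac{(1+s^4)(2+s^2+s^4)}{(1-s^2)^2(1+s^2)} .
\end{gather*}
Therefore
\begin{align*}
\omega_1=\int_0^1\frac{\sqrt2\,(1+s^2)^2\,ds}{(1+s^4)(2+s^2+s^4)}
=\sqrt2\int_0^1\left(\frac{1+s^2}{1+s^4}-\frac{1+s^2}{2+s^2+s^4}\right)ds .
\end{align*}
The first term contributes $\int_0^\infty(1+y^2)^{-1}dy=\pi/2$, so $2\omega_1=\theta_*$.

To compare $\theta_*$ with $95^{\circ}=\pi-\frac{17\pi}{36}$, we apply the Cauchy--Schwarz inequality:
\begin{align*}
\int_0^1\frac{1+s^2}{2+s^2+s^4}\,ds\geq\left(\int_0^1\Big(s^2+\frac{2}{1+s^2}\Big)ds\right)^{-1}=\frac{6}{2+3\pi}.
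\end{align*}
It thus suffices to check that $17\pi(2+3\pi)<432\sqrt2$. Using $\pi<22/7$ and $\sqrt2>1.414$, the left hand side is less than $29920/49<610.7$, and the right hand side exceeds $610.8$. Hence $\theta_*<95^{\circ}$.

\begin{proof}[Proof of Lemma \ref{lem:weight}]
Fix $\kappa<1$ so close to $1$ that $\omega:=\omega_\kappa<\theta/2$, and take $f,g$ from Section \ref{sec:ode}. The quantities in (\ref{eq:b2}) and (\ref{eq:c2}) are strictly positive on the compact arc $\{r=1,\ |\va|\leq\omega\}$. After a small positive constant is added to $g$, they remain so, and the matrix in (\ref{eq:a2}) becomes positive definite. By continuity, these three strict inequalities persist on the arc if $r^2f$ is replaced by $r^\alpha f$ with $\alpha<2$ close to $2$. Homogeneity extends them to $\Om_{2\omega}$.
\end{proof}

\section{Proof of the Carleman Estimate}
\label{sec:Carl}

\begin{proof}[Proof of Proposition \ref{prop:Carl}]
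Let $\phi$ and $\lambda$ be as in Lemma \ref{lem:weight}, and let $0<t\leq1$. Implicit constants may depend on $\phi,\lambda,\ell,K$, but not on $\tau$, $t$ or $x$. Note that $r$ is bounded away from zero in $D_\ell$.

\medskip\noindent
Step 1: \textit{Integration by parts.}
Set $v=e^\Phi w$ and $P=|\nabla\Phi|^2+\dt\Phi$. Then $e^\Phi(\dt-\D)w=Av-Sv$, where
\begin{align*}
Av=\dt v+2\nabla\Phi\cdot\nabla v+(\D\Phi)v,\qquad Sv=\D v+Pv .
\end{align*}
Integrating by parts in space and time, we find
\begin{align*}
-2\int Av\,\D v&=\int4\nabla v\cdot\nabla^2\Phi\nabla v-(\D^2\Phi)v^2,\\
-2\int Av\,Pv&=\int(\dt P+2\nabla\Phi\cdot\nabla P)v^2 .
\end{align*}
For any smooth $F$, the inequality $(Sv+\frac12Fv)^2\geq0$ yields
\begin{align*}
\int(Sv)^2\geq\int F|\nabla v|^2-\left(FP+\tfrac12\D F+\tfrac14F^2\right)v^2 .
\end{align*}
Adding these three relations and discarding $\int(Av)^2$, we obtain
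\begin{align}
\label{eq:basic}
\|e^\Phi(\dt-\D)w\|_{L^2}^2\geq\int\nabla v\cdot(4\nabla^2\Phi+FI)\nabla v+(Q_1+Q_2+Q_3-Q_0)v^2,
\end{align}
with
\begin{align*}
Q_1&=\dt^2\Phi, & Q_2&=4\nabla\Phi\cdot\nabla\dt\Phi-F\dt\Phi,\\
Q_3&=4\nabla\Phi\cdot\nabla^2\Phi\nabla\Phi-F|\nabla\Phi|^2, & Q_0&=\D^2\Phi+\tfrac12\D F+\tfrac14F^2 .
\end{align*}
We choose $F=4\tau t\lambda+18K$. By (\ref{eq:a}),
\begin{align*}
4\nabla^2\Phi+FI\geq\big(18K-8(K+\sqrt t\,)\big)I\geq2KI .
\end{align*}
Since $e^{2\Phi}|\nabla w|^2\leq2|\nabla v|^2+2|\nabla\Phi|^2v^2$, the estimate (\ref{eq:Carl}) follows from (\ref{eq:basic}) once we know that, for $t$ small independently of $\tau$ and $x\in D_\ell$,
\begin{align}
\label{eq:goal}
Q:=Q_1+Q_2+Q_3-Q_0-K(1+2|\nabla\Phi|^2)\geq0 .
\end{align}

\medskip\noindent
Step 2: \textit{The pointwise inequality.}
Write $\Phi=\Phi_1+\Phi_0$ and $F=F_1+F_0$, where $\Phi_1=\tau t(\phi-\ell)$ and $F_1=4\tau t\lambda$. With $h=\tau t\,r^{\alpha-2}$, homogeneity and $0<\phi-\ell<\phi$ give
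\begin{align*}
\frac{|\nabla\Phi_1|}{r}+|\nabla^2\Phi_1|+|F_1|\lesssim h,\qquad
\frac{|\dt\Phi_1|}{r^2}+\frac{|\nabla\dt\Phi_1|}{r}\lesssim\frac ht .
\end{align*}
The functions $\Phi_0=-(K+\sqrt t\,)r^2$ and $F_0=18K$ obey the same bounds with $h$ replaced by $1$. In $Q_2$ and $Q_3$ we regard every product containing $\Phi_0$ or $F_0$ as an error. This leaves
\begin{align*}
Q_1&=\tfrac14t^{-3/2}r^2,\\
Q_2&=4\tau^2t\left(|\nabla\phi|^2-\lambda\phi+\lambda\ell\right)+O\big(r^2(1+h)/t\big),\\
Q_3&=4\tau^3t^3\left(\nabla\phi\cdot\nabla^2\phi\nabla\phi-\lambda|\nabla\phi|^2\right)+O\big(r^2(1+h^2)\big).
\end{align*}
By (\ref{eq:c}) and $\lambda>0$, the main term of $Q_2$ is at least $4c\,r^2h^2/t$. By (\ref{eq:b}), the main term of $Q_3$ is nonnegative. Moreover $|\D^2\Phi|+|\D F|\lesssim hr^{-2}$ and $r\gtrsim1$, so the last two terms in (\ref{eq:goal}) are $O(r^2(1+h^2))$. Altogether,
\begin{align*}
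\frac{Q}{r^2}\geq\frac{1}{4t^{3/2}}+4c\,\frac{h^2}{t}-C_1\left(h^2+\frac1t+\frac ht\right),
\end{align*}
with $C_1$ independent of $\tau,t,x$. Each of $h^2$, $1/t$ and $h/t=t^{1/4}\cdot t^{-3/4}\cdot ht^{-1/2}$ is at most $t^{1/4}(t^{-3/2}+h^2/t)$. Hence (\ref{eq:goal}) holds for $0<t<T$, provided that $3C_1T^{1/4}\leq\min\{\frac14,4c\}$.
\end{proof}

By mollification, (\ref{eq:Carl}) extends to all $w$ with compact support in $(0,T)\times D_\ell$ for which $w$, $\nabla w$ and $(\dt-\D)w$ belong to $L^2$.

\section{From the Carleman Estimate to Backward Uniqueness}
\label{sec:BU}

We cut off the solution along a low level set of $t(\phi-\ell)$ and let $\tau\to\infty$. These level sets exhaust the whole cylinder over $D_\ell$, which is why no unique continuation theorem is needed.

\begin{proof}[Proof of Proposition \ref{prop:BU}]
Fix $\ell>0$ and $K=4C^2+2M+1$. Take $\omega$, $\phi$ and $T$ from Proposition \ref{prop:Carl}, and write $D=D_\ell$ and $\psi=\phi-\ell$.

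\medskip\noindent
Step 1: \textit{Integrability and time reversal.}
Since $2\omega<\theta$ and $r\gtrsim 1$ in $D$, there is $\delta>0$ with $\operatorname{dist}(D,\partial\Om_\theta)>2\delta$. For $x_0\in D$, let $\zeta\in C_0^\infty(B_{2\delta}(x_0))$ be equal to one on $B_\delta(x_0)$. Multiplying $(\dt+\D)u$ by $\zeta^2u$, integrating by parts and using (\ref{eq:heat}), we get the usual energy estimate
\begin{align*}
\int_0^1\int_{B_\delta(x_0)}|\nabla u|^2\lesssim\sup_{[0,1]\times B_{2\delta}(x_0)}u^2\leq M^2e^{2M(|x_0|+2\delta)^2}.
\end{align*}
As $K>2M$, summation over a covering of $D$ gives
\begin{align}
\label{eq:int}
\int_0^1\int_De^{-Kr^2}r^4\,(u^2+|\nabla u|^2)<\infty .
\end{align}

Fix an integer $n>1/T$, and suppose that $u(t_0,\cdot)=0$ in $D$ for some $t_0\in[0,1-\frac1n]$. On $(0,T)\times D$ define
\begin{align*}
\tilde u(t,x)=\begin{cases}u(t_0+\frac1n-t,x),&t\leq\frac1n,\\ 0,&t>\frac1n.\end{cases}
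\end{align*}
This function is continuous, so no singular term arises at $t=\frac1n$. In view of (\ref{eq:int}), the distributions $\nabla\tilde u$ and $(\dt-\D)\tilde u$ are locally square integrable, and $|(\dt-\D)\tilde u|\leq C(|\tilde u|+|\nabla\tilde u|)$. We set $U=r^4(\tilde u^2+|\nabla\tilde u|^2)$.

\medskip\noindent
Step 2: \textit{Cut-off and the limit $\tau\to\infty$.}
Let $\eta:\R\to[0,1]$ be smooth, with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. For $\eps>0$ and $R\geq1$ put
\begin{align*}
\rho=\eta(t\psi/\eps)\,\big(1-\eta(r/R)\big),\qquad w=\rho\,\tilde u .
\end{align*}
Then $w$ has compact support in $(0,T)\times D$. The derivatives $\dt\rho$, $\nabla\rho$, $\D\rho$ are $O(r^2)$ uniformly in $R$, and they vanish outside $E=\{t\psi\leq2\eps\}\cup\{r\geq R\}$. Hence
\begin{align*}
|(\dt-\D)w|^2\leq4C^2(w^2+|\nabla w|^2)+C_\eps\mathbf 1_E\,U,
\end{align*}
with $C_\eps$ independent of $R$ and $\tau$. Since $K\geq4C^2+1$, the Carleman estimate (\ref{eq:Carl}) implies
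\begin{align*}
\int e^{2\Phi}w^2\leq C_\eps\int_Ee^{2\Phi}U .
\end{align*}
Because $\alpha<2$, for each fixed $\tau$ we have $e^{2\Phi}\leq C_\tau e^{-Kr^2}$. By (\ref{eq:int}), the integral over $\{r\geq R\}$ therefore tends to zero as $R\to\infty$. Restricting the left hand side to $\{t\psi\geq3\eps\}$, we arrive at
\begin{align*}
e^{6\tau\eps}\int_{\{t\psi\geq3\eps\}}e^{-2(K+1)r^2}\tilde u^2\leq C_\eps\,e^{4\tau\eps}\int_0^T\int_De^{-2Kr^2}U .
\end{align*}
The last integral is finite and independent of $\tau$. Letting $\tau\to\infty$ shows that $\tilde u=0$ on $\{t\psi\geq3\eps\}$. As $\eps$ is arbitrary and $\psi>0$ in $D$, we conclude that $u=0$ on $[t_0,t_0+\frac1n]\times D$.

\medskip\noindent
Step 3: \textit{Exhaustion.}
Applying this with $t_0=0,\frac1n,\dots,\frac{n-1}{n}$ gives $u=0$ on $[0,1]\times D_\ell$. Since $\ell>0$ is arbitrary, $u=0$ on $[0,1]\times\Om_{2\omega}$. The same argument applies to each rotated sector $\{|\va-\va_0|<\omega\}$ with $|\va_0|+\omega<\theta/2$, and these sectors cover $\Om_\theta$. Thus $u\equiv0$.
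\end{proof}

\end{document}
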